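\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ffi}{\varphi}
\newcommand{\un}{\mathbb I}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\ode}{\mathcal O}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\pf}[1]{\noindent{\bf Proof#1:}\ \ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
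\title{A Short Proof of the Adiabatic Theorems\\ for Lindbladians with Small Dissipators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1cm}

\noindent{\bf Abstract}: We consider a Lindblad equation with a gapped Hamiltonian varying on the time scale $1/\eps$ and a dissipator of strength $g$. Joye showed that an initial state commuting with the Hamiltonian follows a reduced dynamics up to an error $\ode(\eps+g+g^2/\eps)$, and he determined its asymptotics for $g\ll\eps$ and for $\eps\ll g\ll\sqrt\eps$. We give short proofs of these theorems, with the same error terms and under the same or weaker hypotheses. They rest on one integration by parts, in which only the Hamiltonian part of the generator is inverted. No spectral information on the full Lindbladian is needed.

\section{Introduction}

A quantum system driven slowly by a gapped Hamiltonian follows the instantaneous spectral subspaces of that Hamiltonian. Since the work of Kato \cite{K}, this is usually proven by comparing the evolution with parallel transport and integrating by parts, see \cite{ASY}. The method extends to contracting evolutions on Banach spaces \cite{AFGG}, and hence to open systems described by a Lindblad equation.

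When the coupling to the environment is weak, the adiabatic parameter $\eps$ competes with the strength $g$ of the dissipator. Davies and Spohn \cite{DS} studied a Hamiltonian model in which driving and dissipation act on the same time scale. For Lindblad equations, Joye \cite{J} let $\eps$ and $g$ vanish independently. He proved that in the {\it transition regime} $g\ll\sqrt\eps$ the state is given by a {\it reduced dynamics} depending on $g/\eps$ only. He also computed the state and the transition probabilities in the {\it perturbative regime} $g\ll\eps$ and in the {\it slow drive regime} $\eps\ll g\ll\sqrt\eps$.

The proof in \cite{J} for the transition regime starts from the spectral projector of the full Lindbladian onto the part of its spectrum close to zero. It establishes an adiabatic theorem for this $g$-dependent projector, expands the projector, its parallel transport and the compressed generator in $g$, and bounds two auxiliary propagators by bootstrap arguments. The perturbative regime is treated with a Dyson series and a hierarchy of superadiabatic projectors. The slow drive regime requires one more adiabatic theorem, for all the eigenprojectors of the reduced generator.

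The purpose of this note is to show that these constructions can be avoided. We insert the solution of the reduced equation into the full equation and make two observations. First, the reduced equation is itself a Lindblad equation, so its solution is bounded by its initial value, whatever $g/\eps$. Second, the defect it leaves in the full equation is off-diagonal, so it is a commutator with the Hamiltonian and can be integrated by parts. This proves the theorem on the transition regime. The same integration by parts gives both theorems on the perturbative regime, including the term of order $\eps^2$, and a differential inequality for the populations gives the slow drive regime. We thus recover all four theorems of Section 2 of \cite{J}. We do not reprove the higher order expansions of that paper, nor its proposition approximating the full propagator by means of the spectral data of the Lindbladian.

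The tools are classical, and what we add is the way they are applied to this problem. The closest argument is the slow manifold expansion of \cite[Theorem 6]{AFGG}, which corrects an approximate solution by means of the inverse of the generator and concludes by contractivity. Applied to the full Lindbladian, it involves an inverse whose norm is generically of order $1/g$. We invert the Hamiltonian part only, as one does with correctors for singularly perturbed semigroups \cite{Ku}. Integration by parts bounds for a strong generator plus a perturbation are given in \cite{BFGY1} for unitary evolutions, and in \cite{BFNPY, BFGY2} for open systems whose strong generator is constant in time. Short proofs of fidelity bounds in the same spirit can be found in \cite{CR}. That averaging over the Hamiltonian motion produces a generator of Lindblad form is familiar from the weak coupling limit \cite{D}. Finally, the quadratic Lyapunov function we use is a standard device for slowly varying linear systems \cite{De}.

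\section{Setup and main results}\label{setup}

Let $\cH$ be a separable Hilbert space and $\cT(\cH)$ the trace class. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\tau$ for the norms of $\cB(\cH)$, $\cT(\cH)$ and $\cB(\cT(\cH))$. A prime denotes a time derivative, and time arguments are often omitted.

\medskip
\noindent{\bf Reg}\\
$\bullet$ The Hamiltonian $H=H^*$ and the finitely many jump operators $\Gamma_l$ are norm $C^\infty$ maps from $[0,1]$ to $\cB(\cH)$.\\
$\bullet$ $H'(0)=0$.
\medskip

The second point is used only for (\ref{ham}) below. For $0<\eps\le1$ and $0\le g\le1$ we set
\[
\lambda=g/\eps,\qquad \cL^0_tA=-\ii[H(t),A],\qquad
\cL^1_tA=\sum_l\Big(\Gamma_l(t)A\Gamma_l^*(t)-\tfrac12\{\Gamma_l^*(t)\Gamma_l(t),A\}\Big).
\]
The propagator $\cU(t,s)$, $0\le s\le t\le1$, is defined on $\cT(\cH)$ by $\cU(s,s)=\un$ and either of
\begin{equation}\label{prop}
\eps\partial_t\cU(t,s)=(\cL^0_t+g\cL^1_t)\,\cU(t,s),\qquad
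\eps\partial_s\cU(t,s)=-\cU(t,s)(\cL^0_s+g\cL^1_s).
\end{equation}
The one fact we need about such equations is standard, see \cite{L} and \cite[Theorem X.70]{RS}: {\it a Lindblad generator with bounded, norm continuous Hamiltonian and jump operators has a propagator which is completely positive and trace preserving (CPTP), and is a contraction on $\cT(\cH)$.} For $g=0$ the propagator is $\cU^0(t,s)A=U(t,s)AU(t,s)^*$, with $U$ the unitary Schr\"odinger propagator, and it is isometric on both $\cT(\cH)$ and $\cB(\cH)$.

\medskip
\noindent{\bf Spec}\\
The spectrum of $H(t)$ consists of $d$ parts $\sigma_1(t),\dots,\sigma_d(t)$, $2\le d<\infty$, which depend continuously on $t$ and whose mutual distances are bounded below by some $G>0$.
\medskip

Let $R(z)=(H-z)^{-1}$ and let $P_j=\frac{\ii}{2\pi}\oint_{\gamma_j}R(z)\,dz$ be the spectral projector on $\sigma_j$. The contours $\gamma_j$ can be kept fixed locally in $t$, so the $P_j$ are smooth. Put
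\[
\cP_tA=\sum_jP_j(t)AP_j(t),\qquad \cQ_t=\un-\cP_t .
\]
We call $A$ {\it diagonal} at time $t$ if $\cP_tA=A$, and {\it off-diagonal} if $\cP_tA=0$. Diagonal operators commute with $H$ under the following additional hypothesis, which allows for eigenvalues of infinite multiplicity.

\medskip
\noindent{\bf Eig}\\
Each $\sigma_j(t)$ is a single point $e_j(t)$.
\medskip

Kato's parallel transport is defined by $\partial_tW(t,s)=K(t)W(t,s)$, $W(s,s)=\un$, where $K=\sum_jP_j'P_j$. From $P_j'=P_j'P_j+P_jP_j'$ and $\sum_jP_j'=0$ one gets $K=-\sum_jP_jP_j'=-K^*$, $[K,P_j]=P_j'$ and $P_jKP_j=0$. Hence $W$ is unitary, and $\cW(t,s)A=W(t,s)AW(t,s)^*$ satisfies
\begin{equation}\label{kato}
\cW(t,s)P_j(s)=P_j(t),\qquad \cW(t,s)\cP_s=\cP_t\cW(t,s).
\end{equation}
Moreover, since $K$ is off-diagonal,
\begin{equation}\label{off}
[K,A]\ \text{ is off-diagonal whenever $A$ is diagonal.}
\end{equation}

The constants $C,c>0$ and those implied by $\ode$ depend only on $H$, its spectral decomposition and the $\Gamma_l$. Unless stated otherwise, the estimates are uniform in $\eps$, $g$ and the time variables.

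\subsection{Perturbative regime $g\ll\eps\ll1$}

The first statement concerns the transition probabilities. It does not require {\bf Eig}.

\begin{thm}\label{T1}
Assume {\bf Reg} and {\bf Spec}, with $\sigma_j(t)=\{e_j(t)\}$ for some $j$ and all $t$. Let $\rho_j=P_j(0)\rho_jP_j(0)$ be a state and $\tilde\rho_j(t)=\cW(t,0)\rho_j$. Then, for $k\ne j$,
\begin{align}\label{pert}
\tr\big(P_k(t)\,\cU(t,0)\rho_j\big)={}&\tr\big(P_k(t)\,\cU^0(t,0)\rho_j\big)\nonumber\\
&+\frac g\eps\sum_l\int_0^t\tr\big(P_k\Gamma_l\tilde\rho_j\Gamma_l^*P_k\big)(s)\,ds+\ode(g+g^2/\eps^2).
\end{align}
If also $\sigma_k(t)=\{e_k(t)\}$ for all $t$, the first term on the right is
\begin{equation}\label{ham}
\tr\big(P_k(t)\,\cU^0(t,0)\rho_j\big)=\eps^2\,\frac{\tr\big(P_kP_k'\tilde\rho_jP_k'P_k\big)(t)}{(e_j(t)-e_k(t))^2}+\ode(\eps^3).
\end{equation}
\end{thm}

The second one describes the whole state.

\begin{thm}\label{T2}
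Assume {\bf Reg}, {\bf Spec} and {\bf Eig}, and let $\mathcal J(t)=\int_0^t\cW(t,s)\cP_s\cL^1_s\cW(s,0)\cP_0\,ds$. Then, in the norm $\|\cdot\|_\tau$,
\begin{align*}
\cU(t,0)\cP_0&=\cU^0(t,0)\cP_0+\frac g\eps\,\mathcal J(t)+\ode(g+g^2/\eps^2)\\
&=\cW(t,0)\cP_0+\frac g\eps\,\mathcal J(t)+\ode(\eps+g^2/\eps^2).
\end{align*}
\end{thm}

\subsection{Slow drive regime $\eps\ll g\ll\sqrt\eps$}

Here the system has time to relax, and the limit is the stationary state of a classical rate matrix.

\medskip
\noindent{\bf Gen}\\
$\dim\cH=d<\infty$ and the eigenvalues of $H(t)$ are simple for all $t$.

\medskip
\noindent{\bf Split}\\
For all $t$, zero is an algebraically simple eigenvalue of the matrix $L_{mn}(t)=\tr\big(P_m(t)\cL^1_tP_n(t)\big)$, which represents $\cP_t\cL^1_t$ on the diagonal operators.

\begin{thm}\label{T3}
Assume {\bf Reg}, {\bf Gen} and {\bf Split}. There is a unique diagonal $\nu(t)$ such that $\cP_t\cL^1_t\nu(t)=0$ and $\tr\nu(t)=1$. For $g>0$ and any state $\rho=\cP_0\rho$,
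\begin{equation}\label{slow}
\|\cU(t,0)\rho-\nu(t)\|_1\le C\big((\eps+g)^2/\eps+\eps/g+\e^{-cgt/\eps}\big).
\end{equation}
In particular, $\cU(t,0)P_j(0)=\nu(t)+\ode(g^2/\eps+\eps/g)$ for fixed $t>0$ and $\eps\le g$.
\end{thm}

\begin{rem}
In \cite{J}, the Bohr frequencies are also required to be distinct, and all eigenvalues of $L(t)$ to be simple.
\end{rem}

\subsection{Transition regime $g\ll\sqrt\eps\ll1$}

The reduced dynamics is the solution of
\begin{equation}\label{red}
\partial_t\Psi_\lambda(t)=\lambda\,\cW(0,t)\cP_t\cL^1_t\cP_t\cW(t,0)\,\Psi_\lambda(t),\qquad\Psi_\lambda(0)=\un .
\end{equation}
The main theorem says that it describes the evolution for every value of $g/\eps$, as long as $g^2/\eps$ is small.

\begin{thm}\label{T4}
Assume {\bf Reg}, {\bf Spec} and {\bf Eig}. Then $\cW(t,0)\Psi_\lambda(t)\cP_0$ is CPTP, and
\begin{equation}\label{main}
\big\|\cU(t,0)\cP_0-\cW(t,0)\Psi_{g/\eps}(t)\cP_0\big\|_\tau\le C\,\frac{(\eps+g)^2}{\eps}.
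\end{equation}
Consequently, for any state $\rho=\cP_0\rho$ and any $k$,
\[
\tr\big(P_k(t)\,\cU(t,0)\rho\big)=\tr\big(P_k(0)\Psi_{g/\eps}(t)\rho\big)+\ode(\eps+g+g^2/\eps).
\]
\end{thm}

\begin{rem}
The statements in \cite{J} use, in place of $\cW$, the parallel transport $\cW_0$ generated by $[\cP',\cP]$. The two agree on diagonal operators. Indeed, with $\cK=[K,\cdot\,]$, (\ref{kato}) gives $\cP'=[\cK,\cP]$ and (\ref{off}) gives $\cP\cK\cP=0$. Thus $[\cP',\cP]\cP=\cK\cP$, so that $\cW(t,s)\cP_s$ and $\cW_0(t,s)\cP_s$ solve the same initial value problem. It follows that $\Psi_{g/\eps}(t)$ is the operator $\tilde\Psi_{\eps/g}(t,0)$ of \cite{J}.
\end{rem}

Section \ref{tool} contains the integration by parts. Theorems \ref{T1} and \ref{T2} are proven in Section \ref{secpert}, and Theorems \ref{T4} and \ref{T3} in Section \ref{sectra}. The proof of the main theorem consists of Lemma \ref{ibp} and Section \ref{secred} alone. We close with an example showing that the term $g^2/\eps$ in (\ref{main}) cannot be improved.

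\section{Adiabatic toolbox}\label{tool}

We assume {\bf Reg} and {\bf Spec}. For any $C^1$ path $x$ in $\cT(\cH)$, differentiating $r\mapsto\cU(t,r)x(r)$ by means of (\ref{prop}) gives Duhamel's formula
\begin{equation}\label{duh}
x(t)-\cU(t,s)x(s)=\int_s^t\cU(t,r)\big(x'-\eps^{-1}\cL^0x-\lambda\cL^1x\big)(r)\,dr .
\end{equation}
An off-diagonal source contributes little to such an integral:

\begin{lem}\label{ibp}
For any $C^1$ path $b$ in $\cT(\cH)$,
\begin{equation}\label{key}
\Big\|\int_s^t\cU(t,r)\cQ_rb(r)\,dr\Big\|_1\le C\sup_{s\le r\le t}\big((\eps+g)\|b(r)\|_1+\eps\|b'(r)\|_1\big).
\end{equation}
For $g=0$, the same holds for paths in $\cB(\cH)$, with the operator norm.
\end{lem}
\pf{}
The formula $\cS A=-\frac1{2\pi}\sum_k\oint_{\gamma_k}R(z)AR(z)P_k\,dz$ defines a smooth family $\cS_t$ of bounded maps on $\cT(\cH)$ and on $\cB(\cH)$. Since $[H,RAR]=AR-RA$,
\begin{equation}\label{inv}
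\cL^0\cS A=\sum_k(AP_k-P_kA)P_k=\cQ A .
\end{equation}
Let $y=\cS b$. Formula (\ref{duh}) for $x=\eps y$ reads
\begin{equation}\label{id}
\int_s^t\cU(t,r)\cQ_rb(r)\,dr=\eps\,\cU(t,s)y(s)-\eps y(t)+\int_s^t\cU(t,r)\big(\eps y'-g\cL^1y\big)(r)\,dr ,
\end{equation}
and (\ref{key}) follows because $\cU$ is a contraction. For $g=0$, (\ref{duh}) and (\ref{id}) also hold in $\cB(\cH)$, where $\cU^0$ is isometric.
\qed

A first consequence is the usual adiabatic theorem.

\begin{cor}\label{adiab}
Let $A=\cP_sA$ be such that $x(r)=\cW(r,s)A$ commutes with $H(r)$ for all $r$. Then $\|\cU^0(t,s)A-x(t)\|\le C\eps\|A\|$, and likewise in trace norm if $A\in\cT(\cH)$. In particular,
\begin{equation}\label{inter}
U(t,s)P_m(s)=P_m(t)U(t,s)+\ode(\eps),\qquad 1\le m\le d .
\end{equation}
\end{cor}
\pf{}
We have $\cL^0x=0$, and $x'=[K,x]$ is off-diagonal by (\ref{kato}) and (\ref{off}). The norms of $x'$ and $x''$ are at most $C$ times that of $A$. Apply (\ref{duh}) and (\ref{key}) with $g=0$ and $b=x'$. The choice $A=P_m(s)$ gives (\ref{inter}).
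\qed

The corollary applies to the state $\rho_j$ of Theorem \ref{T1} and, under {\bf Eig}, to every diagonal $A$.

\section{Perturbative regime $g\ll\eps$}\label{secpert}

\subsection{The dissipative correction}

Let $\rho$, with $\|\rho\|_1\le1$, satisfy the hypothesis of Corollary \ref{adiab} at time $0$, and let $x(s)=\cW(s,0)\rho$. The identity
\[
\cU(t,0)-\cU^0(t,0)=\lambda\int_0^t\cU^0(t,s)\cL^1_s\,\cU(s,0)\,ds
\]
shows first that $\cU-\cU^0=\ode(\lambda)$, so that $\cU(s,0)\rho=x(s)+\ode(\eps+\lambda)$ by Corollary \ref{adiab}. Inserting this back into the identity and using $\lambda\eps=g$, we get, in trace norm,
\begin{equation}\label{first}
\cU(t,0)\rho=\cU^0(t,0)\rho+\lambda\int_0^t\cU^0(t,s)\cL^1_sx(s)\,ds+\ode(g+\lambda^2).
\end{equation}

\pf{ of (\ref{pert})}
Take $\rho=\rho_j$ in (\ref{first}), multiply by $P_k(t)$ and take the trace. By (\ref{inter}), $U(t,s)^*P_k(t)U(t,s)=P_k(s)+\ode(\eps)$, so the integrand becomes $\tr(P_k\cL^1\tilde\rho_j)(s)+\ode(\eps)$. The anticommutators in $\cL^1$ do not contribute to this trace, since $P_k\tilde\rho_j=\tilde\rho_jP_k=0$.
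\qed

\pf{ of Theorem \ref{T2}}
For diagonal $\rho$, split $\cL^1x=\cP\cL^1x+\cQ\cL^1x$ in (\ref{first}). The second part contributes $\ode(\eps)$ to the integral, by Lemma \ref{ibp} with $g=0$ and $b=\cL^1x$. The first part contributes $\mathcal J(t)\rho+\ode(\eps)$, by Corollary \ref{adiab}. This proves the first line. The second follows from Corollary \ref{adiab} and $g=\eps\lambda\le\eps+\lambda^2$.
\qed

\subsection{The Hamiltonian term}

\pf{ of (\ref{ham})}
Let $\Pi=\cU^0(t,0)P_j(0)$ and $y=\cS P_j'$. As $H'(0)=0$, we have $P_j'(0)=0$ and $y(0)=0$. With $g=0$, formula (\ref{duh}) for $x=P_j$ and formula (\ref{id}) for the off-diagonal path $b=P_j'$ give
\[
\Pi=P_j(t)+\eps y(t)-\eps\int_0^t\cU^0(t,r)y'(r)\,dr .
\]
The last integral is diagonal at time $t$, up to $\ode(\eps)$ in operator norm. Indeed, $\cQ y'$ contributes $\ode(\eps)$ by Lemma \ref{ibp}, and $\cU^0(t,r)\cP_r=\cP_t\,\cU^0(t,r)+\ode(\eps)$ by (\ref{inter}). Multiplying (\ref{inv}) by $P_k$ on the left and $P_j$ on the right gives $-\ii(e_k-e_j)P_kyP_j=P_kP_j'P_j=-P_kP_k'P_j$. Therefore, at time $t$,
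\begin{equation}\label{amp}
P_k\Pi P_j=\ii\eps\,\frac{P_kP_k'P_j}{e_j-e_k}+\ode(\eps^2).
\end{equation}
The state $\rho=\cU^0(t,0)\rho_j$ satisfies $\rho=\Pi\rho\Pi$. By Corollary \ref{adiab}, $\|P_k\Pi\|=\ode(\eps)$ and $\|\rho-\tilde\rho_j\|_1=\ode(\eps)$, where $\tilde\rho_j=P_j\tilde\rho_jP_j$. Hence, in trace norm,
\[
P_k\rho P_k=(P_k\Pi)\rho(P_k\Pi)^*=(P_k\Pi P_j)\tilde\rho_j(P_k\Pi P_j)^*+\ode(\eps^3),
\]
and (\ref{ham}) follows from (\ref{amp}).
\qed

\section{Transition regime $g\ll\sqrt\eps\ll1$}\label{sectra}

\subsection{Reduced dynamics}\label{secred}

\pf{ of Theorem \ref{T4}}
Let $\|\rho\|_1\le1$ and $x(t)=\cW(t,0)\Psi_\lambda(t)\cP_0\rho$. By (\ref{kato}) and (\ref{red}), $x(t)$ is diagonal at time $t$ and solves
\begin{equation}\label{x}
x'=[K,x]+\lambda\cP\cL^1x,\qquad x(0)=\cP_0\rho .
\end{equation}
This is a Lindblad equation. Indeed, for diagonal $x$, the operators $\Gamma_{lmn}=P_m\Gamma_lP_n$ satisfy
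\[
\sum_{m,n}\Gamma_{lmn}\,x\,\Gamma_{lmn}^*=\cP(\Gamma_lx\Gamma_l^*),\qquad
\sum_{m,n}\{\Gamma_{lmn}^*\Gamma_{lmn},x\}=\{\cP(\Gamma_l^*\Gamma_l),x\}=\cP\{\Gamma_l^*\Gamma_l,x\},
\]
so $x$ evolves with the Hamiltonian $\ii K$ and the jump operators $\sqrt\lambda\,\Gamma_{lmn}$. As $\cP_0$ is CPTP, so is $\rho\mapsto x(t)$, and $\|x(t)\|_1\le1$.

We now insert $x$ into (\ref{duh}). By {\bf Eig} we have $\cL^0x=0$, and by (\ref{x}) and (\ref{off}) we have $x'-\lambda\cL^1x=\cQ b$, where $b=[K,x]-\lambda\cL^1x$. Thus
\[
x(t)-\cU(t,0)\cP_0\rho=\int_0^t\cU(t,r)\cQ_rb(r)\,dr .
\]
From $\|x\|_1\le1$ and (\ref{x}) we get $\|x'\|_1+\|b\|_1\le C(1+\lambda)$, and then $\|b'\|_1\le C(1+\lambda)^2$. By Lemma \ref{ibp}, the norm of the integral is at most a constant times
\[
(\eps+g)(1+\lambda)+\eps(1+\lambda)^2=2(\eps+g)^2/\eps ,
\]
which is (\ref{main}). The formula for the transition probabilities follows from $\cW(t,0)P_k(0)=P_k(t)$.
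\qed

\subsection{Back to the slow drive regime}

Under {\bf Gen}, which implies {\bf Spec} and {\bf Eig}, the reduced equation is the forward equation of a Markov chain. Its relaxation is a classical matter, see \cite{YZ}, and we include a direct argument.

\medskip
\pf{ of Theorem \ref{T3}}
Write $x=\sum_np_nP_n$. Since $[K,P_n]=P_n'$, equation (\ref{x}) becomes $p'=\lambda Lp$. The matrix $L$ is real, its off-diagonal entries $\sum_l\tr(P_m\Gamma_lP_n\Gamma_l^*)$ are non-negative, and its columns sum to zero because $\tr\cL^1A=0$. By Gershgorin's theorem, its non-zero eigenvalues have negative real parts.

Let $Z=\{v\in\R^d:\sum_nv_n=0\}$, with the Euclidean norm $|\cdot|$, and let $L_Z$ be the restriction of $L$ to $Z$. As $L$ maps $\R^d$ into $Z$, we have $\det(z-L)=z\det(z-L_Z)$. By {\bf Split}, all eigenvalues of $L_Z$ therefore have negative real parts. This has two consequences.

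First, for any fixed $u$ with $\sum_nu_n=1$, the smooth vector $\pi=u-L_Z^{-1}Lu$ is the unique solution of $L\pi=0$, $\sum_n\pi_n=1$. This gives $\nu=\sum_n\pi_nP_n$.

Second, $M=\int_0^\infty\e^{sL_Z^*}\e^{sL_Z}ds$ is a positive definite operator on $Z$ which solves
\[
L_Z^*M+ML_Z=-\un .
\]
The linear map acting on $M$ in this equation is invertible, since its eigenvalues are sums of two eigenvalues of $L_Z$. So $M(t)$ is smooth, and $M$, $M^{-1}$, $M'$ are bounded on $[0,1]$.

The vector $v=p-\pi$ lies in $Z$, is bounded because $\|x\|_1\le1$, and solves $v'=\lambda L_Zv-\pi'$. Hence $N=\langle v,Mv\rangle$ satisfies
\[
N'=-\lambda|v|^2+\langle v,M'v\rangle-2\langle\pi',Mv\rangle\le-\lambda|v|^2+C|v|\le-2c\lambda N+\frac{C^2}{2\lambda},
\]
with $c=1/(4\sup\|M\|)$. Gronwall's inequality yields $|v(t)|\le C(\e^{-c\lambda t}+1/\lambda)$. Since $\|x-\nu\|_1=\sum_n|v_n|$, this estimate and (\ref{main}) give (\ref{slow}). For the last statement, use $\e^{-c\lambda t}\le1/(c\lambda t)$.
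\qed

\section{Example}

We show that the term $g^2/\eps$ in Theorem \ref{T4} is really present. Let $\ffi_1,\ffi_2,\ffi_3$ be the standard basis of $\C^3$, and take the constant Hamiltonian $H=|\ffi_3\rangle\langle\ffi_3|$ and the single jump operator $\Gamma=\un+|\ffi_2\rangle\langle\ffi_3|$. For $\psi$ in the span of $\ffi_2,\ffi_3$, one finds
\[
(\cL^0+g\cL^1)|\psi\rangle\langle\ffi_1|=|B\psi\rangle\langle\ffi_1|,\qquad
B=\begin{pmatrix}0&g/2\\-g/2&-\ii-g/2\end{pmatrix}.
\]
The operator $A=|\ffi_2\rangle\langle\ffi_1|$ is diagonal, because $\ffi_1$ and $\ffi_2$ have the same energy, and $\cP\cL^1A=0$. The reduced dynamics thus leaves $A$ fixed. On the other hand, $B+B^*\le0$, and $B$ has an eigenvalue $\mu=\ii g^2/4+\ode(g^3)$ with eigenvector $\ffi_2+\ode(g)$. Therefore
\[
\cU(1,0)A=\e^{\mu/\eps}A+\ode(g).
\]
For $\eps\ll g\ll\sqrt\eps$, the left side of (\ref{main}) at $t=1$ is at least $(1+o(1))\,g^2/(4\eps)$. For $g^2=4\pi\eps$, it does not tend to zero.

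\begin{thebibliography}{BFNPY}

\bibitem[AFGG]{AFGG} J.E. Avron, M. Fraas, G.M. Graf, P. Grech, Adiabatic theorems for generators of contracting evolutions, {\it Commun. Math. Phys.} {\bf 314} (2012), 163--191.

\bibitem[ASY]{ASY} J.E. Avron, R. Seiler, L.G. Yaffe, Adiabatic theorems and applications to the quantum Hall effect, {\it Commun. Math. Phys.} {\bf 110} (1987), 33--49.

\bibitem[BFGY1]{BFGY1} D. Burgarth, P. Facchi, G. Gramegna, K. Yuasa, One bound to rule them all: from Adiabatic to Zeno, {\it Quantum} {\bf 6} (2022), 737.

\bibitem[BFGY2]{BFGY2} D. Burgarth, P. Facchi, G. Gramegna, K. Yuasa, Rotating-wave and secular approximations for open quantum systems, arXiv:2603.26606.

\bibitem[BFNPY]{BFNPY} D. Burgarth, P. Facchi, H. Nakazato, S. Pascazio, K. Yuasa, Generalized adiabatic theorem and strong-coupling limits, {\it Quantum} {\bf 3} (2019), 152.

\bibitem[CR]{CR} J. Cunningham, J. Roland, Alternative adiabatic quantum dynamics with algorithmic applications, arXiv:2605.30110.

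\bibitem[D]{D} E.B. Davies, Markovian master equations, {\it Commun. Math. Phys.} {\bf 39} (1974), 91--110.

\bibitem[DS]{DS} E.B. Davies, H. Spohn, Open quantum systems with time-dependent Hamiltonians and their linear response, {\it J. Stat. Phys.} {\bf 19} (1978), 511--523.

\bibitem[De]{De} C.A. Desoer, Slowly varying system $\dot x=A(t)x$, {\it IEEE Trans. Automat. Control} {\bf 14} (1969), 780--781.

\bibitem[J]{J} A. Joye, Adiabatic Lindbladian evolution with small dissipators, {\it Commun. Math. Phys.} {\bf 391} (2022), 223--267; arXiv:2106.15749.

\bibitem[K]{K} T. Kato, On the adiabatic theorem of quantum mechanics, {\it J. Phys. Soc. Japan} {\bf 5} (1950), 435--439.

\bibitem[Ku]{Ku} T.G. Kurtz, A limit theorem for perturbed operator semigroups with applications to random evolutions, {\it J. Funct. Anal.} {\bf 12} (1973), 55--67.

\bibitem[L]{L} G. Lindblad, On the generators of quantum dynamical semigroups, {\it Commun. Math. Phys.} {\bf 48} (1976), 119--130.

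\bibitem[RS]{RS} M. Reed, B. Simon, {\it Methods of Modern Mathematical Physics II}, Academic Press, 1975.

\bibitem[YZ]{YZ} G. Yin, Q. Zhang, {\it Continuous-Time Markov Chains and Applications}, 2nd ed., Springer, 2013.

\end{thebibliography}
\end{document}
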